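\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[]{On the fixed points of nonexpansive mappings\\
in renormings of iterated sums of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Banach space isomorphic to a subspace of $C(K)$, where $K$
is a scattered compact space, or to a subspace of a scattered $C^{\ast}$-algebra,
has the weak fixed point property for nonexpansive mappings. So does every space
obtained from superreflexive spaces by passing, transfinitely often, to
$c_{0}$-sums, $\ell_{p}$-sums, extensions, subspaces and equivalent norms. The
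proof rests on a version of Mazur's lemma for Lipschitz mappings.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of metric fixed point theory is to decide which Banach spaces
have the weak fixed point property (WFPP). A space $X$ has this property if, for
each nonempty weakly compact convex set $C\subset X$, every mapping
$T:C\rightarrow C$ which is nonexpansive, that is,
\begin{equation*}
\Vert Tx-Ty\Vert \leq \Vert x-y\Vert ,\qquad x,y\in C,
\end{equation*}
has a fixed point. An equivalent norm leaves the weakly compact sets unchanged
but alters the class of nonexpansive mappings. It is therefore much more
demanding to ask that a space have WFPP in all of its equivalent norms.

The classical results depend on the geometry of a given norm. Kirk \cite{Ki}
derived WFPP from normal structure, Maurey \cite{Ma} established it for $c_{0}$,
and Lin \cite{Li} for spaces with a $1$-unconditional basis, while Alspach
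\cite{Al} showed that it fails in $L_{1}[0,1]$. Several theorems valid for all
equivalent norms appeared in 2026. A preprint of OpenAI \cite{Op} proves that
every reflexive space has WFPP, and an extension to spaces with the
Radon--Nikod\'{y}m property is presented by Tanaka \cite{Ta}. Barroso \cite{Ba}
then proved WFPP for all spaces isomorphic to a subspace of $c_{0}$, of a
$c_{0}$-sum of Schur spaces, or of $c_{0}(\ell_{p})$ with $p>(3+\sqrt{5})/2$.

Another line of research, begun by Belluce, Kirk and Steiner \cite{BKS}, concerns
direct sums. Wi\'{s}nicki \cite{Wi} showed that $X\oplus Y$ with a strictly
monotone norm has WFPP if $X$ has it and $Y$ has the generalized Gossez--Lami
Dozo property or is uniformly convex in every direction. The simplest spaces
produced by repeated infinite sums are the spaces $C(K)$ over countable compacta.
Elton, Lin, Odell and Szarek \cite{ELOS} obtained WFPP for their supremum norm
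when the derived set $K^{(\omega)}$ is empty, and the case
$K^{(\omega)}\neq\emptyset$ was left open, even for this norm, by Dom\'{\i}nguez
Benavides and Jap\'{o}n Pineda \cite{DoJa}. That case comprises uncountably many
isomorphism classes \cite{BePe}, and the recent theorems reach none of them.
These spaces fail the Radon--Nikod\'{y}m property. They also contain Schreier's
normalized weakly null sequence, for which $\Vert\sum_{n\in F}x_{n}\Vert=|F|$
whenever $|F|\leq\min F$, whereas the isomorphic criteria of \cite{Ba} require
such sums to grow slowly.

In this paper we introduce a class of Banach spaces, which we call layered, and
prove in Section 3 that all of them have WFPP. In Section 4 we show that the
class contains the superreflexive spaces and the Schur spaces, and that it is
stable under $c_{0}$-sums, $\ell_{p}$-sums and extensions, as well as under
isomorphisms and subspaces. Thus, within this class, sums may be iterated without
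restriction and given any equivalent norm. In particular, every space isomorphic
to a subspace of $C(K)$ with $K$ scattered, or to a subspace of a scattered
$C^{\ast}$-algebra, has WFPP. We also obtain the theorem of \cite{Wi} for every
layered space $Y$.

The main tool is a nonlinear form of Mazur's lemma: a Lipschitz mapping from the
simplex of $\ell_{1}$ into a weakly compact subset of a layered space converges
in norm along some sequence of convex blocks. We apply it to a Lipschitz
parametrization of approximate fixed points. The parametrization is built by
composing resolvents of increasing accuracy, a device used also in \cite{Op, Ba}.
One step of the proof, Lemma \ref{average}, adapts the argument of Kalton and
Randrianarivony \cite{KaRa} for Lipschitz mappings on Hamming graphs (see also
\cite{BLS}, and \cite{Fo} for iterated $\ell_{p}$-sums). It gives convergence
only up to a prescribed error. The new point is to remove this error by extending
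the mapping to an uncountable simplex, after which the step can be repeated
transfinitely.

\section{Preliminaries}

All spaces are regarded as real, subspaces are closed, and seminorms are
continuous. We write $B_{X}$ for the closed unit ball of $X$, $\rightharpoonup$
for weak convergence and $\cl_{w}$ for weak closure. We shall use two standard
facts about a nonempty weakly compact subset $W$ of a separable Banach space. Its
weak topology is metrizable, and $W$ has a point of continuity, that is, a point
at which the identity from $(W,\mathrm{weak})$ to $(W,\Vert\cdot\Vert)$ is
continuous. The second fact follows from Baire's theorem, since $W$ is covered by
countably many closed balls of any given radius (see also \cite{Na}).

Let $\mathcal{P}$ be a family of seminorms on $X$, possibly empty. A sequence
$(x_{n})$ is $\mathcal{P}$\emph{-convergent} to $x$ if $x_{n}\rightharpoonup x$
and $p(x_{n}-x)\rightarrow0$ for each $p\in\mathcal{P}$. If $x=0$, it is
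$\mathcal{P}$\emph{-null}. A $\mathcal{P}$\emph{-null tree} of height $N$ is a
family of vectors $z_{j_{1}\ldots j_{i}}$, where $1\leq i\leq N$ and
$j_{1},\ldots,j_{i}\in\mathbb{N}$, which is $\mathcal{P}$-null in the last index
whenever the other indices are fixed. For a seminorm $q$ on $X$ put
\begin{equation*}
a_{N}(q,\mathcal{P})=\sup\ \limsup_{j_{1}\rightarrow\infty}\ldots
\limsup_{j_{N}\rightarrow\infty}\,
q(z_{j_{1}}+z_{j_{1}j_{2}}+\ldots+z_{j_{1}\ldots j_{N}}),
\end{equation*}
the supremum being over all $\mathcal{P}$-null trees of height $N$ in $B_{X}$. We
say that $q$ is \emph{smooth over} $\mathcal{P}$ if
\begin{equation*}
\lim_{N\rightarrow\infty}a_{N}(q,\mathcal{P})/N=0.
\end{equation*}
This property persists when $\mathcal{P}$ is enlarged. Since iterated upper
limits are subadditive, a finite sum of seminorms which are smooth over
$\mathcal{P}$ is again smooth over $\mathcal{P}$.

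A \emph{tower} on $X$ is a family of seminorms $(p_{\xi})_{\xi<\gamma}$, indexed
by a countable ordinal, in which each $p_{\xi}$ is smooth over
$\{p_{\zeta}:\zeta<\xi\}$. A seminorm is \emph{accessible} if it belongs to some
tower. A Banach space is \emph{layered} if the norm of each of its separable
subspaces is accessible on that subspace.

\begin{lemma}
\label{rules} Let $q$ be a seminorm on a Banach space $X$.

\begin{enumerate}
\item[(i)] If $q$ is smooth over a countable family of accessible seminorms, then
$q$ is accessible. In particular, this holds if $q$ is dominated by a multiple of
an accessible seminorm.

\item[(ii)] If $q$ is accessible and $S:Y\rightarrow X$ is a bounded linear
operator, then $q\circ S$ is accessible on $Y$.

\item[(iii)] Suppose there are $r>1$ and $L\geq0$ such that
\begin{equation}
\limsup_{n\rightarrow\infty}q(x+z_{n})^{r}\leq q(x)^{r}+L  \label{power}
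\end{equation}
for all $x\in X$ and all $\mathcal{P}$-null sequences $(z_{n})$ in $B_{X}$. Then
$q$ is smooth over $\mathcal{P}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose a tower for each member of the family, list these towers one
after another and put $q$ at the end. If $q\leq Lp$, then $a_{N}(q,\{p\})=0$. For
(ii), note that $S$ maps a $\{p\circ S:p\in\mathcal{P}\}$-null tree in $B_{Y}$ to
a $\mathcal{P}$-null tree in $\Vert S\Vert B_{X}$. Hence composition with $S$
turns a tower into a tower. For (iii), applying \eqref{power} $N$ times gives
$a_{N}(q,\mathcal{P})\leq(LN)^{1/r}$.
\end{proof}

By (i) and (ii), a space isomorphic to a subspace of a layered space is layered,
and a separable space is layered if and only if its norm is accessible.

For a set $\Gamma$, let $\Delta(\Gamma)$ consist of all finite convex
combinations, with rational coefficients, of the unit vectors $e_{\xi}$ of
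$\ell_{1}(\Gamma)$. We denote the $\ell_{1}$-norm by $|\cdot|$ and put
$\Delta=\Delta(\mathbb{N})$. Note that $\Delta(\Gamma)$ is countable when
$\Gamma$ is. A sequence $(\lambda_{j})$ in $\Delta$ is \emph{escaping} if
$\min\supp\lambda_{j}\rightarrow\infty$. A mapping $h:\Delta\rightarrow X$ is
\emph{admissible} if it is Lipschitz and the set $W_{h}=\cl_{w}h(\Delta)$ is
weakly compact. This set lies in a separable subspace, so its weak topology is
given by a metric $\rho_{h}$.

\section{The Main Theorem}

A nonexpansive mapping $T$ has a fixed point as soon as there is a norm
convergent sequence $(x_{n})$ with $\Vert Tx_{n}-x_{n}\Vert\rightarrow0$. Mazur's
lemma produces norm convergence from weak convergence by taking convex
combinations, but convex combinations of approximate fixed points need not be
approximate fixed points. We begin by constructing a nonlinear substitute for
them. The estimates \eqref{res1} and \eqref{res2} below are the usual ones for
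resolvents of accretive operators (cf.\ \cite{CrLi}).

\begin{lemma}
\label{param} Let $C$ be a nonempty bounded closed convex subset of a Banach
space and let $T:C\rightarrow C$ be nonexpansive. Then there is a Lipschitz
mapping $h:\Delta\rightarrow C$ such that
$\Vert Th(\lambda_{j})-h(\lambda_{j})\Vert\rightarrow0$ for every escaping
sequence $(\lambda_{j})$.
\end{lemma}

\begin{proof}
We may assume that $0\in C$ and $\diam C\leq1$. For $k\geq1$ put
\begin{equation*}
A_{k}u=u+3^{k}(u-Tu),\qquad D_{k}=\{u\in C:\Vert A_{k}u\Vert\leq2\}.
\end{equation*}
Since $\Vert u\Vert\leq1$ on $C$, we have
\begin{equation}
\Vert u-Tu\Vert\leq3^{1-k},\qquad u\in D_{k},  \label{defect}
\end{equation}
and consequently $D_{k+1}\subset D_{k}$.

Given $y\in C$ and $r\in[0,1]$, consider the equation
\begin{equation}
r(y-u)=(1-r)A_{k}u.  \label{resolvent}
\end{equation}
With $s=(1-r)3^{k}$ it reads $u=(ry+sTu)/(1+s)$. As $ry\in C$, the contraction
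principle gives a unique solution $u=J_{k}^{r}y$ in $C$. Clearly $J_{k}^{1}y=y$,
while $J_{k}^{0}y$ belongs to $D_{k}$ and does not depend on $y$. For any
$v\in C$,
\begin{equation*}
(1+s)(u-v)-s(Tu-Tv)=r(y-v)-(1-r)A_{k}v,
\end{equation*}
and the norm of the left-hand side is at least $\Vert u-v\Vert$. Thus
\begin{equation}
\Vert J_{k}^{r}y-v\Vert\leq\Vert r(y-v)-(1-r)A_{k}v\Vert.  \label{accretive}
\end{equation}
Taking $v=y$ and then using \eqref{resolvent}, we obtain
\begin{equation}
\Vert J_{k}^{r}y-y\Vert\leq(1-r)\Vert A_{k}y\Vert,\qquad
\Vert A_{k}J_{k}^{r}y\Vert\leq r\Vert A_{k}y\Vert.  \label{res1}
\end{equation}
In particular, $J_{k}^{r}(D_{k})\subset D_{k}$. If $v=J_{k}^{r}y^{\prime}$, the
vector on the right of \eqref{accretive} equals $r(y-y^{\prime})$. If
$v=J_{k}^{r^{\prime}}y$, it equals $(r-r^{\prime})(y-v+A_{k}v)$, and
$\Vert y-v\Vert+\Vert A_{k}v\Vert\leq\Vert A_{k}y\Vert$ by \eqref{res1}. Hence
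\begin{equation}
\Vert J_{k}^{r}y-J_{k}^{r}y^{\prime}\Vert\leq r\Vert y-y^{\prime}\Vert,\qquad
\Vert J_{k}^{r}y-J_{k}^{r^{\prime}}y\Vert\leq|r-r^{\prime}|\,\Vert A_{k}y\Vert.
\label{res2}
\end{equation}

Now let $\lambda\in\Delta$. Put $t_{k}=\sum_{i\geq k}\lambda(i)$ and
$r_{k}=(t_{k+1}/t_{k})^{2}$, with $r_{k}=0$ if $t_{k}=0$. Choose
$n\geq\max\supp\lambda$ and $u_{n+1}\in D_{n+1}$, and define
\begin{equation*}
u_{k}=J_{k}^{r_{k}}u_{k+1}\quad(k=n,\ldots,1),\qquad h(\lambda)=u_{1}.
\end{equation*}
Since $r_{k}=0$ for $k=\max\supp\lambda$, the result depends neither on $n$ nor
on $u_{n+1}$. By downward induction, $u_{k}\in D_{k}$ for all $k$. If
$m=\min\supp\lambda$, then $r_{k}=1$ for $k<m$, so
$h(\lambda)=u_{m}\in D_{m}$. In view of \eqref{defect}, it remains to prove that
$h$ is Lipschitz.

Let primes denote the quantities associated with $\lambda^{\prime}\in\Delta$,
where we use the same $n$ and $u_{n+1}^{\prime}=u_{n+1}$. By \eqref{res2},
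\begin{equation*}
\Vert u_{k}-u_{k}^{\prime}\Vert\leq\min\{r_{k},r_{k}^{\prime}\}
\Vert u_{k+1}-u_{k+1}^{\prime}\Vert+2|r_{k}-r_{k}^{\prime}|.
\end{equation*}
Moreover, $\prod_{i<k}\min\{r_{i},r_{i}^{\prime}\}\leq
\min\{t_{k},t_{k}^{\prime}\}^{2}\leq t_{k}t_{k}^{\prime}$. If
$t_{k}t_{k}^{\prime}>0$, then
$|r_{k}-r_{k}^{\prime}|\leq2|\lambda(k)/t_{k}-\lambda^{\prime}(k)/t_{k}^{\prime}|$.
In all cases, therefore,
\begin{equation*}
t_{k}t_{k}^{\prime}|r_{k}-r_{k}^{\prime}|
\leq2|\lambda(k)t_{k}^{\prime}-\lambda^{\prime}(k)t_{k}|
\leq2|\lambda(k)-\lambda^{\prime}(k)|+2\lambda^{\prime}(k)|\lambda-\lambda^{\prime}|.
\end{equation*}
It follows that
\begin{equation*}
\Vert h(\lambda)-h(\lambda^{\prime})\Vert
\leq2\sum_{k=1}^{n}t_{k}t_{k}^{\prime}|r_{k}-r_{k}^{\prime}|
\leq8|\lambda-\lambda^{\prime}|.\qedhere
\end{equation*}
\end{proof}

Our task is now to find an escaping sequence along which an admissible mapping
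converges in norm. To make an induction possible, we treat countably many
mappings at once. Let us say that a countable family $\mathcal{P}$ of seminorms
on $X$ has the \emph{Mazur property} if for every countable family $\mathcal{H}$
of admissible mappings there is an escaping sequence $(\lambda_{j})$ such that
$(h(\lambda_{j}))$ is $\mathcal{P}$-convergent for each $h\in\mathcal{H}$. The
empty family has this property, by a diagonal argument applied to $(e_{j})$.

A seminorm $q$ has the \emph{approximate Mazur property} if for every $\eta>0$
and every countable family $\mathcal{H}$ of $1$-Lipschitz admissible mappings
there are an escaping sequence $(\lambda_{j})$ and points $c_{h}\in X$ such that
\begin{equation*}
h(\lambda_{j})\rightharpoonup c_{h}\quad\text{and}\quad
\limsup_{j\rightarrow\infty}q(h(\lambda_{j})-c_{h})\leq\eta,\qquad h\in\mathcal{H}.
\end{equation*}

\begin{lemma}
\label{average} If $\mathcal{P}$ has the Mazur property and $q$ is smooth over
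$\mathcal{P}$, then $q$ has the approximate Mazur property.
\end{lemma}

\begin{proof}
Let $\eta$ and $\mathcal{H}$ be given, and choose $N$ with
$2a_{N}(q,\mathcal{P})/N<\eta$. By downward induction on $i$ we define, for all
$h\in\mathcal{H}$, mappings $h_{i}:\Delta^{i}\rightarrow W_{h}$ which are
$1/N$-Lipschitz in each variable. First put
\begin{equation*}
h_{N}(\nu_{1},\ldots,\nu_{N})=h\left(\frac{\nu_{1}+\ldots+\nu_{N}}{N}\right).
\end{equation*}
If the mappings $h_{i}$ have been defined, then the mappings
$h_{i}(\nu_{1},\ldots,\nu_{i-1},\cdot)$, where $h\in\mathcal{H}$ and
$\nu_{1},\ldots,\nu_{i-1}\in\Delta$, are admissible and countable in number. By
the Mazur property, all of them are $\mathcal{P}$-convergent along a single
escaping sequence $(\nu_{j}^{i})_{j}$. Denote the limits by
$h_{i-1}(\nu_{1},\ldots,\nu_{i-1})$. The Lipschitz bounds pass to $h_{i-1}$
because the norm is weakly lower semicontinuous. The process ends with a point
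$c_{h}=h_{0}$.

For each $h\in\mathcal{H}$, the vectors
\begin{equation*}
z_{j_{1}\ldots j_{i}}=h_{i}(\nu_{j_{1}}^{1},\ldots,\nu_{j_{i}}^{i})
-h_{i-1}(\nu_{j_{1}}^{1},\ldots,\nu_{j_{i-1}}^{i-1})
\end{equation*}
form a $\mathcal{P}$-null tree. Their norms are at most $2/N$, by weak lower
semicontinuity and because $\diam\Delta=2$. Their sum along the branch
$\mathbf{j}=(j_{1},\ldots,j_{N})$ is $h(\mu_{\mathbf{j}})-c_{h}$, where
$\mu_{\mathbf{j}}=(\nu_{j_{1}}^{1}+\ldots+\nu_{j_{N}}^{N})/N$. Hence
\begin{gather*}
\limsup_{j_{1}\rightarrow\infty}\ldots\limsup_{j_{N}\rightarrow\infty}\,
q(h(\mu_{\mathbf{j}})-c_{h})<\eta, \\
\lim_{j_{1}\rightarrow\infty}\ldots\lim_{j_{N}\rightarrow\infty}
\rho_{h}(h(\mu_{\mathbf{j}}),c_{h})=0.
\end{gather*}
Enumerate $\mathcal{H}$ and fix $m\geq1$. Choosing $j_{1},\ldots,j_{N}$
successively large enough, we can ensure that
$\min\supp\mu_{\mathbf{j}}\geq m$ and that
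\begin{equation*}
q(h(\mu_{\mathbf{j}})-c_{h})<\eta,\qquad\rho_{h}(h(\mu_{\mathbf{j}}),c_{h})<1/m
\end{equation*}
for the first $m$ members of $\mathcal{H}$. Let $\lambda_{m}$ be this
$\mu_{\mathbf{j}}$. The sequence $(\lambda_{m})$ is as required.
\end{proof}

The points $c_{h}$ depend on $\eta$, so a diagonal argument does not allow us to
take $\eta=0$. This is the purpose of the next three lemmas, for which we fix the
following setting.

Let $\mathcal{P}=\{p_{1},p_{2},\ldots\}$ be a countable family of seminorms on
$X$ such that every finite sum of its members has the approximate Mazur property.
Let $h^{1},h^{2},\ldots$ be admissible mappings. (Repetitions are allowed in both
lists.) After multiplication by positive constants, we may assume that each
$h^{i}$ is $1$-Lipschitz with values in $B_{X}$. Choose $b_{k}>0$ with
$b_{k}p_{k}\leq2^{-k}\Vert\cdot\Vert$. Let $E$ be the Banach space of all
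sequences $u=(u_{i})$ in $X$ with $\Vert u\Vert=\sum_{i}2^{-i}\Vert
u_{i}\Vert<\infty$, and put
\begin{equation*}
P(u)=\sum_{i,k}2^{-i}b_{k}p_{k}(u_{i}),\qquad W=\prod_{i}W_{h^{i}},\qquad
H=(h^{1},h^{2},\ldots).
\end{equation*}
Then $P$ is a seminorm on $E$ dominated by the norm. Since the sets $W_{h^{i}}$
are uniformly bounded, the weak topology of $W\subset E$ is the product of their
weak topologies. Thus $W$ is weakly compact, and it lies in a separable subspace
of $E$. Let $\rho$ be a metric for its weak topology.

Call a mapping into $W$ \emph{regular} if all its coordinates are $1$-Lipschitz.
In particular, $H:\Delta\rightarrow W$ is regular. For every $\eta>0$ and every
countable family $\mathcal{G}$ of regular mappings on $\Delta$ there are an
escaping sequence $(\nu_{j})$ and points $c_{g}\in W$ such that
\begin{equation}
g(\nu_{j})\rightharpoonup c_{g}\quad\text{and}\quad
\limsup_{j\rightarrow\infty}P(g(\nu_{j})-c_{g})\leq\eta,\qquad g\in\mathcal{G}.
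\label{approx}
\end{equation}
Indeed, on $W-W$ the terms of $P$ with $i>l$ or $k>l$ have sum at most $2^{2-l}$.
So it suffices to take $l$ large and to apply the approximate Mazur property of
$p_{1}+\ldots+p_{l}$ to all coordinates of all members of $\mathcal{G}$.

Let $\Gamma=\omega_{1}\times\mathbb{N}$, well-ordered lexicographically, and
identify $\Delta$ with $\Delta(\{0\}\times\mathbb{N})$. For each ordinal
$0<\beta<\omega_{1}$ fix ordinals $\beta_{m}<\beta$, $m\in\mathbb{N}$, such that
every $\alpha<\beta$ satisfies $\alpha\leq\beta_{m}$ for all large $m$. Define an
isometry $\sigma_{\beta}:\Delta\rightarrow\Delta(\Gamma)$ by
\begin{equation*}
\sigma_{\beta}\nu=\sum_{m}\nu(m)e_{(\beta_{m},m)}.
\end{equation*}
We extend $H$ to $\Delta(\Gamma)$ in such a way that each new vertex acts as a
limit of convex combinations of earlier vertices.

\begin{lemma}
\label{extension} There are a regular extension $H:\Delta(\Gamma)\rightarrow W$
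and, for each $\xi=(\beta,n)\in\Gamma$ with $\beta>0$, an escaping sequence
$(\nu_{j}^{\xi})_{j}$ with the following property. If
$\lambda\in\Delta(\Gamma)$, $\max\supp\lambda=\xi$ and
\begin{equation}
\lambda^{[j]}=\lambda+\lambda(\xi)(\sigma_{\beta}\nu_{j}^{\xi}-e_{\xi}),
\label{subst}
\end{equation}
then
\begin{equation*}
H(\lambda^{[j]})\rightharpoonup H(\lambda)\quad\text{and}\quad
\limsup_{j\rightarrow\infty}P(H(\lambda^{[j]})-H(\lambda))\leq2^{-n}.
\end{equation*}
\end{lemma}

\begin{proof}
We use transfinite recursion. Let $\xi=(\beta,n)$ with $\beta>0$, and suppose
that $H$ has been defined and is regular on
$\Delta(\{\zeta:\zeta\leq\xi^{\prime}\})$ for each $\xi^{\prime}<\xi$. As
supports are finite, $H$ is then regular on $\Delta(\{\zeta:\zeta<\xi\})$. For
$\lambda$ in the countable set $\Delta(\{\zeta:\zeta\leq\xi\})$ put
\begin{equation*}
g_{\lambda}(\nu)=H(\lambda+\lambda(\xi)(\sigma_{\beta}\nu-e_{\xi})),\qquad
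\nu\in\Delta.
\end{equation*}
These mappings are regular. Apply \eqref{approx} to them with $\eta=2^{-n}$,
denote the resulting sequence by $(\nu_{j}^{\xi})$, and let $H(\lambda)$ be the
weak limit of $(g_{\lambda}(\nu_{j}^{\xi}))$. If $\lambda(\xi)=0$, this agrees
with the earlier definition. For each $j$, formula \eqref{subst} defines a linear
mapping which sends the unit vectors to vectors of norm one. Hence
$|\lambda^{[j]}-\mu^{[j]}|\leq|\lambda-\mu|$ for all
$\lambda,\mu\in\Delta(\{\zeta:\zeta\leq\xi\})$, and weak lower semicontinuity of
the norm shows that the extended mapping is regular.
\end{proof}

Repeated substitutions lead back from any level of $\Gamma$ to any lower one. The
next lemma shows that the total error can be kept small, however many
substitutions are needed. For $\alpha<\omega_{1}$, $k\in\mathbb{N}$ and
$\lambda\in\Delta(\Gamma)$ put
\begin{equation*}
\Delta_{\alpha,k}=\Delta(\{(\alpha,n):n\geq k\}),\qquad
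w_{\alpha}(\lambda)=\sum_{(\beta,n)\in\supp\lambda,\ \beta>\alpha}2^{-n}.
\end{equation*}

\begin{lemma}
\label{descent} Let $\lambda\in\Delta(\Gamma)$ satisfy
$\min\supp\lambda\geq(\alpha,k)$. For every weakly open set $U$ containing
$H(\lambda)$ and every $\varepsilon>0$ there is $\mu\in\Delta_{\alpha,k}$ such
that
\begin{equation*}
H(\mu)\in U\quad\text{and}\quad P(H(\mu)-H(\lambda))<w_{\alpha}(\lambda)+\varepsilon.
\end{equation*}
\end{lemma}

\begin{proof}
Fix $\alpha$ and $k$. We argue by transfinite induction on
$\xi=(\beta,n)=\max\supp\lambda$. If $\beta=\alpha$, take $\mu=\lambda$.

Let $\beta>\alpha$. The support of $\lambda^{[j]}$ is obtained from that of
$\lambda$ by deleting $\xi$ and adding the points $(\beta_{m},m)$ with
$m\in\supp\nu_{j}^{\xi}$. Since $(\nu_{j}^{\xi})$ is escaping, for large $j$ all
the added points satisfy $\alpha\leq\beta_{m}<\beta$ and $m\geq k$, and the sum
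of the corresponding numbers $2^{-m}$ is less than $\varepsilon/3$. Using Lemma
\ref{extension}, we can therefore fix $j$ such that $\lambda^{[j]}$ is supported
in $\{\zeta:(\alpha,k)\leq\zeta<\xi\}$, $H(\lambda^{[j]})\in U$ and
\begin{equation*}
w_{\alpha}(\lambda^{[j]})<w_{\alpha}(\lambda)-2^{-n}+\frac{\varepsilon}{3},\qquad
P(H(\lambda^{[j]})-H(\lambda))<2^{-n}+\frac{\varepsilon}{3}.
\end{equation*}
The inductive hypothesis gives $\mu\in\Delta_{\alpha,k}$ with $H(\mu)\in U$ and
\begin{equation*}
P(H(\mu)-H(\lambda^{[j]}))<w_{\alpha}(\lambda^{[j]})+\frac{\varepsilon}{3}.
\end{equation*}
Adding the three inequalities completes the proof.
\end{proof}

\begin{lemma}
\label{exact} Let $\mathcal{P}$ be a nonempty countable family of seminorms such
that every finite sum of its members has the approximate Mazur property. Then
$\mathcal{P}$ has the Mazur property.
\end{lemma}

\begin{proof}
Given admissible mappings $h^{1},h^{2},\ldots$, we keep the notation introduced
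above. For $\alpha<\omega_{1}$ consider the nonempty weakly compact set
\begin{equation*}
F_{\alpha}=\bigcap_{k=1}^{\infty}\cl_{w}H(\Delta_{\alpha,k})\subset W.
\end{equation*}
Lemma \ref{descent} shows that
\begin{equation}
H(\Delta_{\beta,1})\subset F_{\alpha},\qquad\alpha<\beta<\omega_{1}.  \label{inside}
\end{equation}
In particular, the sets $F_{\alpha}$ decrease. The weak topology of $W$ has a
countable base, so they cannot decrease strictly at every step. Fix $\alpha$ with
$F_{\alpha+1}=F_{\alpha}$, and let $c$ be a point of continuity of $F_{\alpha}$.

Since $c\in F_{\alpha+1}$, there are $\lambda_{k}\in\Delta_{\alpha+1,k}$ with
$H(\lambda_{k})\rightharpoonup c$. By \eqref{inside}, the points
$H(\lambda_{k})$ themselves lie in $F_{\alpha}$. Hence
$\Vert H(\lambda_{k})-c\Vert\rightarrow0$. Furthermore,
$w_{0}(\lambda_{k})\leq2^{1-k}$. Applying Lemma \ref{descent} once more, now with
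the level $0$, we find $\mu_{k}\in\Delta_{0,k}$ such that
\begin{equation*}
\rho(H(\mu_{k}),H(\lambda_{k}))<\frac{1}{k},\qquad
P(H(\mu_{k})-H(\lambda_{k}))<2^{2-k}.
\end{equation*}
Thus $(\mu_{k})$ is an escaping sequence in $\Delta$,
$H(\mu_{k})\rightharpoonup c$ and $P(H(\mu_{k})-c)\rightarrow0$. By the
definition of $P$, the sequence $(h^{i}(\mu_{k}))_{k}$ is
$\mathcal{P}$-convergent for every $i$.
\end{proof}

We can now prove the nonlinear version of Mazur's lemma. The classical statement
corresponds to $h(\lambda)=\sum_{n}\lambda(n)x_{n}$, where $(x_{n})$ is a weakly
convergent sequence.

\begin{theorem}
\label{Mazur} Let $X$ be a layered Banach space and let $h:\Delta\rightarrow X$
be a Lipschitz mapping with relatively weakly compact range. Then there is an
escaping sequence $(\lambda_{j})$ such that $(h(\lambda_{j}))$ converges in norm.
\end{theorem}

\begin{proof}
Replacing $X$ by the closed linear span of $h(\Delta)$, we may assume that its
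norm belongs to a tower $(p_{\xi})_{\xi<\gamma}$. Put
$\mathcal{P}_{\beta}=\{p_{\xi}:\xi<\beta\}$. We show by transfinite induction
that $\mathcal{P}_{\beta}$ has the Mazur property for every $\beta\leq\gamma$.

This is known for $\beta=0$. Let $\beta>0$, let $q$ be a finite sum of seminorms
$p_{\zeta}$ with $\zeta<\beta$, and let $\xi$ be the largest index which occurs.
Each summand is smooth over $\mathcal{P}_{\xi}$, and hence so is $q$. By the
inductive hypothesis and Lemma \ref{average}, $q$ has the approximate Mazur
property. Lemma \ref{exact} now shows that $\mathcal{P}_{\beta}$ has the Mazur
property.

Since $\mathcal{P}_{\gamma}$ contains the norm, the case $\beta=\gamma$ gives the
theorem.
\end{proof}

Our main result follows.

\begin{theorem}
\label{Main} Every layered Banach space has WFPP, in each of its equivalent
norms.
\end{theorem}

\begin{proof}
A layered space remains layered after renorming, so it suffices to consider the
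given norm. Let $C$ be a nonempty weakly compact convex set and let
$T:C\rightarrow C$ be nonexpansive. The mapping $h:\Delta\rightarrow C$ of Lemma
\ref{param} is admissible. By Theorem \ref{Mazur}, there is an escaping sequence
$(\lambda_{j})$ such that $(h(\lambda_{j}))$ converges in norm to some $x\in C$.
Since $\Vert Th(\lambda_{j})-h(\lambda_{j})\Vert\rightarrow0$ and $T$ is
continuous, $Tx=x$.
\end{proof}

\section{Consequences}

To apply Theorem \ref{Main} we need examples of layered spaces. We start with
spaces whose norm is smooth over the empty family. This is clearly the case for
Schur spaces. By a theorem of Knaust, Odell and Schlumprecht \cite{KOS}, a
separable space with Szlenk index at most $\omega$ has an equivalent norm which
is asymptotically uniformly smooth of power type. For this norm there are $r>1$
and $c>0$ such that
\begin{equation*}
\limsup_{n\rightarrow\infty}\Vert x+tz_{n}\Vert\leq1+ct^{r}
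\end{equation*}
whenever $\Vert x\Vert=1$, $0<t\leq1$ and $(z_{n})$ is weakly null in the unit
ball. By homogeneity, \eqref{power} holds with $\mathcal{P}=\emptyset$ and a
suitable $L$ for $\Vert x\Vert\geq1$. For $\Vert x\Vert\leq1$ it holds with
$L=2^{r}$. Hence all spaces with Szlenk index at most $\omega$ are layered. These
include the superreflexive spaces.

\begin{theorem}
\label{perm} The class of layered spaces has the following properties.

\begin{enumerate}
\item[(i)] The $c_{0}$-sum and the $\ell_{p}$-sums, $1\leq p<\infty$, of any
family of layered spaces are layered.

\item[(ii)] If $Y$ is a subspace of $X$, and both $Y$ and $X/Y$ are layered, then
$X$ is layered.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) A separable subspace of the sum is contained in a sum of countably many
separable subspaces of the summands. We may thus assume that $X$ is the sum of a
sequence of separable layered spaces. By Lemma \ref{rules}(ii), the seminorms
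$x\mapsto\Vert x(k)\Vert$ are accessible. Let $\mathcal{P}$ be their family and
let $(z_{n})$ be a $\mathcal{P}$-null sequence in $B_{X}$. Approximating
$x\in X$ by finitely supported vectors, we see that
\begin{equation*}
\limsup_{n\rightarrow\infty}\Vert x+z_{n}\Vert\leq\max\{\Vert x\Vert,1\},\qquad
\limsup_{n\rightarrow\infty}\Vert x+z_{n}\Vert^{p}\leq\Vert x\Vert^{p}+1
\end{equation*}
in the $c_{0}$-sum and in the $\ell_{p}$-sum, respectively. In the
$\ell_{1}$-sum we have $\Vert z_{n}\Vert\rightarrow0$, for otherwise a gliding
hump argument would give a subsequence equivalent to the unit vector basis of
$\ell_{1}$, which is not weakly null. In each case \eqref{power} holds for the
norm with some $r>1$, and the norm is accessible by Lemma \ref{rules}.

(ii) Given a separable subspace $X_{0}$ of $X$, choose a separable subspace
$Y_{0}$ of $Y$ such that $\dist(x,Y_{0})=\dist(x,Y)$ for $x\in X_{0}$. The same
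equality holds on the closure $X_{1}$ of $X_{0}+Y_{0}$, so $X_{1}/Y_{0}$ embeds
isometrically into $X/Y$. We may therefore assume that $X$ is separable.

The seminorm $d=\dist(\cdot,Y)$ is accessible by Lemma \ref{rules}(ii). Let
$(p_{\xi})_{\xi<\gamma}$ be a tower on $Y$ which contains the norm. Rescaling its
other members, we may assume that $p_{\xi}\leq\Vert\cdot\Vert$ for all $\xi$.
Then
\begin{equation*}
\tilde{p}_{\xi}(x)=\inf\{p_{\xi}(y)+\Vert x-y\Vert:y\in Y\}
\end{equation*}
is a seminorm on $X$ which extends $p_{\xi}$, and the extension of the norm of
$Y$ is the norm of $X$. Put
\begin{equation*}
\mathcal{P}_{\xi}=\{p_{\zeta}:\zeta<\xi\},\qquad
\mathcal{Q}_{\xi}=\{d\}\cup\{\tilde{p}_{\zeta}:\zeta<\xi\}.
\end{equation*}
Given a $\mathcal{Q}_{\xi}$-null tree $(z_{s})$ in $B_{X}$, choose $y_{s}\in Y$
with $\Vert z_{s}-y_{s}\Vert\leq2d(z_{s})$. Then $\Vert z_{s}-y_{s}\Vert$ tends
to $0$ in the last index of $s$, so $(y_{s})$ is a $\mathcal{P}_{\xi}$-null tree
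in $3B_{Y}$. Consequently,
\begin{equation*}
a_{N}(\tilde{p}_{\xi},\mathcal{Q}_{\xi})\leq3a_{N}(p_{\xi},\mathcal{P}_{\xi}).
\end{equation*}
By Lemma \ref{rules}(i) and transfinite induction, every $\tilde{p}_{\xi}$ is
accessible. In particular, so is the norm of $X$.
\end{proof}

\begin{corollary}
Let $\mathcal{C}$ be the smallest class of Banach spaces which contains the
superreflexive spaces and the Schur spaces and is closed under isomorphisms,
subspaces, extensions, $c_{0}$-sums and $\ell_{p}$-sums, $1\leq p<\infty$. Then
every member of $\mathcal{C}$ has WFPP.
\end{corollary}

We turn to spaces of continuous functions. A compact Hausdorff space is scattered
if each of its nonempty subsets has a relatively isolated point. A metrizable
continuous image of such a space is countable, whereas a compact space which is
not scattered maps continuously onto $[0,1]$ (see \cite{PeSe}).

\begin{theorem}
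\label{CK} Let $K$ be a scattered compact space and let $X$ be layered. Then
$C(K,X)$ is layered. In particular, every Banach space isomorphic to a subspace
of $C(K)$ has WFPP.
\end{theorem}

\begin{proof}
A separable subspace of $C(K,X)$ embeds isometrically into $C(K_{0},X)$ for some
metrizable continuous image $K_{0}$ of $K$. Thus we may assume that $K$ is
countable. It then has a last nonempty derived set $F=K^{(\alpha)}$, which is
finite, and we argue by induction on $\alpha$. The set $K\setminus F$ is the
union of an at most countable family of pairwise disjoint compact open sets
$L_{n}$, and $L_{n}^{(\alpha)}=\emptyset$. The subspace of functions vanishing on
$F$ is the $c_{0}$-sum of the spaces $C(L_{n},X)$, which are layered by the
inductive hypothesis. The quotient by this subspace is a finite sum of copies of
$X$. Theorems \ref{perm} and \ref{Main} complete the proof.
\end{proof}

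Scattered $C^{\ast}$-algebras were introduced by Jensen \cite{Je}. We use two
known characterizations (see \cite{GhKo} and the references there). A
$C^{\ast}$-algebra is scattered if and only if it has no subalgebra
$\ast$-isomorphic to $C_{0}(0,1]$. Equivalently, it has a continuous increasing
composition series of closed ideals $(I_{\xi})$ in which each quotient
$I_{\xi+1}/I_{\xi}$ is the algebra of compact operators on some Hilbert space.

\begin{theorem}
\label{Cstar} Every scattered $C^{\ast}$-algebra is layered. Hence every Banach
space isomorphic to a subspace of such an algebra has WFPP.
\end{theorem}

\begin{proof}
We first observe that a separable $C^{\ast}$-algebra $A$ is layered if the
seminorms $z\mapsto\Vert az\Vert$ and $z\mapsto\Vert za\Vert$ are accessible for
all $a$ in a dense subset of $A$. We may take this subset countable. Let
$\mathcal{P}$ be the family of these seminorms and let $(z_{n})$ be a
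$\mathcal{P}$-null sequence in $B_{A}$. Then $az_{n}\rightarrow0$ and
$z_{n}a\rightarrow0$ for every $a\in A$. Hence the class $z$ of $(z_{n})$ in the
$C^{\ast}$-algebra $\ell_{\infty}(A)/c_{0}(A)$ satisfies
$x^{\ast}z=zx^{\ast}=0$ for each $x\in A$. It follows that
$(x+z)^{\ast}(x+z)=x^{\ast}x+z^{\ast}z$ is a sum of two positive elements with
product zero, and so
\begin{equation*}
\limsup_{n\rightarrow\infty}\Vert x+z_{n}\Vert=\Vert x+z\Vert\leq\max\{\Vert x\Vert,1\}.
\end{equation*}
The observation now follows from Lemma \ref{rules}.

It applies to the algebra of compact operators on a separable Hilbert space.
Indeed, if $a$ has finite rank, then the operators $z\mapsto az$ and
$z\mapsto za$ take values in spaces isomorphic to a Hilbert space, and we can use
Lemma \ref{rules}(ii).

Now let $A$ be scattered. Its $C^{\ast}$-subalgebras are scattered, so we may
assume that $A$ is separable. We show by induction that each ideal $I_{\xi}$ of a
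composition series as above is layered. At a successor step this follows from the
preceding paragraph and Theorem \ref{perm}(ii). If $\xi$ is a limit ordinal, then
$\bigcup_{\zeta<\xi}I_{\zeta}$ is dense in $I_{\xi}$, and multiplication on
either side by an element of $I_{\zeta}$ maps $I_{\xi}$ into the layered space
$I_{\zeta}$. Thus the observation applies again.
\end{proof}

Scatteredness cannot be omitted from Theorem \ref{CK} or Theorem \ref{Cstar}.
Without it the space contains an isometric copy of $C[0,1]$, hence of
$L_{1}[0,1]$, and fails WFPP by \cite{Al}.

Theorem \ref{Mazur} also applies to direct sums in which only one summand is
layered. Let $X\oplus_{Z}Y$ denote the direct sum with the norm
$\Vert(\Vert x\Vert,\Vert y\Vert)\Vert_{Z}$, where $\Vert\cdot\Vert_{Z}$ is a
strictly monotone norm on $\mathbb{R}^{2}$, that is, one which is strictly
increasing in each variable on $[0,\infty)^{2}$. The following statement is what
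Wi\'{s}nicki establishes in the course of proving his theorem. His geometric
assumption on $Y$ serves only to supply the sequence in its hypothesis.

\begin{theorem}[see {\cite[Lemmas 3.1--3.3 and the proof of Theorem 3.4]{Wi}}]
\label{Wis} Let $M\subset X\oplus_{Z}Y$ be a weakly compact convex set which is
minimal invariant for a nonexpansive mapping $T$. Suppose that $M$ contains a
weakly null sequence $w_{n}=(x_{n},y_{n})$ with
$\Vert Tw_{n}-w_{n}\Vert\rightarrow0$ and $\Vert y_{n}\Vert\rightarrow0$. Then
$M\subset X\times\{0\}$.
\end{theorem}

\begin{corollary}
If $X$ has WFPP and $Y$ is layered, then $X\oplus_{Z}Y$ has WFPP.
\end{corollary}

\begin{proof}
Let $T$ be a nonexpansive self-mapping of a nonempty weakly compact convex subset
of $X\oplus_{Z}Y$. By Zorn's lemma there is a minimal nonempty closed convex
invariant subset $M$. Let $h:\Delta\rightarrow M$ be given by Lemma \ref{param},
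and apply Theorem \ref{Mazur} to its second coordinate. We obtain points
$w_{n}=(x_{n},y_{n})\in M$ such that $\Vert Tw_{n}-w_{n}\Vert\rightarrow0$ and
$(y_{n})$ converges in norm. After passing to a subsequence and translating, we
may assume that $(w_{n})$ is weakly null. By Theorem \ref{Wis}, $M$ lies in
$X\times\{0\}$, and therefore contains a fixed point of $T$.
\end{proof}

Lemma \ref{param} and Alspach's example show that the conclusion of Theorem
\ref{Mazur} fails in $L_{1}[0,1]$. We do not know whether it holds in every
reflexive space, so Theorem \ref{Main} complements the results of \cite{Op, Ta}
and does not replace them. We also leave open whether every Asplund space has
WFPP. Theorems \ref{CK} and \ref{Cstar} answer this question for the spaces which
embed isomorphically into an Asplund $C(K)$ space or an Asplund
$C^{\ast}$-algebra.

\end{document}
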